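# A short proof that shocks make the multidimensional isentropic Riemann problem ill-posed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markfelder and Klingenberg, completing work of Chiodaroli, De Lellis and Kreml, proved that the planar Riemann problem for two-dimensional isentropic gas dynamics has infinitely many admissible weak solutions whenever its standard solution contains a shock. We give a short, self-contained proof. One explicit construction treats a single shock, a shock with a rarefaction, and two shocks. It places a turbulent layer behind the shock and ends that layer with a contact discontinuity. The convex integration needed for the layer is proved in full.

## 1. Introduction

### The theorem

For $t>0$ and $x\in\mathbb R^2$, consider

$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho v)&=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v+PI)&=0,\\
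\partial_tE+\operatorname{div}\big((E+P)v\big)&\le 0,
\qquad E=\rho\big(e+\tfrac12|v|^2\big),
\end{aligned}
\tag{1}
$$

with Riemann data

$$
(\rho,v)(0,x)=\big(\rho_\pm,(\alpha_\pm,u_\pm)\big)\quad\text{for }\pm x_2>0,\qquad \rho_\pm>0. \tag{2}
$$

We write $v=(\alpha,u)$ and $\tau=1/\rho$ throughout.

The isentropic Euler system is (1) with $P=p(\rho)$ and $e=\varepsilon(\rho)$, where $\varepsilon'=p/\rho^2$. An *admissible weak solution* is a bounded pair $(\rho,v)$, with $\rho>0$, that satisfies this system weakly. Test functions lie in $C_c^\infty([0,\infty)\times\mathbb R^2)$, and all three lines of (1) include the initial terms given by (2). This is the definition used in [MK].

We assume

$$
p\in C^2(0,\infty),\qquad p'>0,\qquad 2p'+\rho p''>0,\qquad \lim_{\rho\to\infty}p(\rho)=\infty. \tag{3}
$$

The third condition makes $p$ a strictly convex function of $\tau$. Every law $p=K\rho^\gamma$ with $K,\gamma>0$ satisfies (3). Let $c=\sqrt{p'}$ be the sound speed.

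**Theorem.** *Assume (3) and*

$$
u_+-u_-<\left|\int_{\rho_-}^{\rho_+}\frac{c(r)}{r}\,dr\right|. \tag{4}
$$

*Then the Riemann problem has infinitely many admissible weak solutions, each with density bounded away from zero.*

Condition (4) says exactly that the standard one-dimensional self-similar solution contains a shock, as we recall in Section 4. It covers cases 4–7 of the classification in [MK, §1], which are all the non-uniqueness cases there. The setting of [MK] is $p=K\rho^\gamma$, $\gamma\ge1$ and $\alpha_-=\alpha_+$.

### Previous results

Building on the convex integration of De Lellis and Székelyhidi [DS1, DS2], Chiodaroli, De Lellis and Kreml [CDK] introduced fan subsolutions and found the first Riemann data with infinitely many admissible solutions. Chiodaroli and Kreml treated all two-shock data [CK1], and shock–rarefaction data close to a single shock [CK2]. Markfelder and Klingenberg [MK] settled all shock–rarefaction and single-shock data; see also the monograph [M1]. Data with $\alpha_-\ne\alpha_+$ were treated in [BCK]. A refined convex integration scheme [M2] has since been used to prove non-uniqueness for pure contact discontinuities [H].

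In the setting of [MK], condition (4) is sharp. When it fails, the standard solution consists of rarefactions and is unique [CC, FK]. That complementary result is quoted in [MK], and is neither used nor reproved here.

The simplest complete proof I know in the literature is the one in [MK], together with the results it imports from [CDK] and [CK1]. It reduces the problem to four equations and five inequalities in six unknowns, and solves the equations by radicals. It then studies endpoint derivatives of two admissibility functions, in two cases, to handle data near a single shock. Two patching arguments give the shock–rarefaction and single-shock cases. Two shocks require the separate analysis of [CK1].

### What is new

The contribution is the proof.

- **All wave patterns are treated at once.** The solutions consist of a shock, one turbulent wedge, a contact discontinuity and one classical wave. The state in the wedge is given by the two formulas (9).
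- **Only one energy inequality needs checking at the wedge.** The contact dissipates nothing. The inequality at the shock follows by continuity from the strict dissipation of the original shock.
- **Less convex integration is needed.** One solution on one cube suffices, because infinitely many solutions come from a free parameter. We construct it directly, without Baire category or a description of the convex hull.

The pressure laws (3) and arbitrary $\alpha_\pm$ require no extra work. No result from the cited papers is used.

Several ideas are borrowed. Oscillation in a wedge comes from [CDK], and attaching a classical wave at an auxiliary state comes from [MK]. Contact interfaces between wedges appear in [BCK]. For the full Euler system, [AKKMM] perturbs the two-shock solution in the frame of its middle state, and [KKMM] uses a Galilean change of frame and ends a two-wedge subsolution with a contact. Lemma 2 below is, up to a change of frame, a special case of [CDK, Lemma 3.7]. Our proof of it streamlines the method of [DS1, DS2], using an almost orthogonal iteration of the kind presented in [S].

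## 2. Jumps and classical waves

We call $(\rho,v,k)$, with $k\ge0$, a *relaxed solution* if it satisfies (1) weakly with

$$
P=p(\rho)+\rho k,\qquad e=\varepsilon(\rho)+k, \tag{5}
$$

with the data (2) and with $k=0$ initially. As in Reynolds averaging, $k$ represents turbulent kinetic energy per unit mass.

Our relaxed solutions will be piecewise $C^1$ functions of $\xi=x_2/t$ that equal the initial states for large $|\xi|$. For such functions it suffices to check (1) in each smooth piece and across each jump. Indeed, one integrates by parts on $\{t>t_0\}$ and lets $t_0\downarrow0$.

At an interface $x_2=\sigma t$, let $[\,\cdot\,]$ denote the value on the right (larger $\xi$) minus the value on the left, and let $\langle\,\cdot\,\rangle$ denote their mean. The fluxes of mass, momentum and energy through the interface are

$$
j=\rho(u-\sigma),\qquad jv+(0,P),\qquad j\big(e+\tfrac12|v|^2\big)+Pu .
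$$

System (1) requires the first two to be continuous and the third to have a nonpositive jump. This holds in each of the following situations.

**Contact.** We have $u=\sigma$ on both sides and $[P]=0$. Then $j=0$, and all three fluxes are continuous.

**Shock.** We have $[\alpha]=0$ and, for some number $j$,

$$
[u]=j[\tau],\qquad [P]=-j[u],\qquad jH\le0,\qquad\text{where } H:=[e]+\langle P\rangle[\tau]. \tag{6}
$$

The speed is $\sigma=u-j\tau$, which has the same value on both sides. The mass and momentum fluxes are then continuous, and the energy flux jumps by

$$
j[e]+\langle u\rangle\big(j[u]+[P]\big)+\langle P\rangle[u]=jH .
$$

If $k=0$ on both sides, then $[e]=-\int p\,d\tau$, integrated from the left state to the right state. So $H$ is the error of the trapezoidal rule for a strictly convex function. Hence

$$
\text{if } k=0 \text{ on both sides and } [\tau]\neq0,\ \text{ then } H\,[\tau]>0. \tag{7}
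$$

The usual wave curves are described by

$$
f_\pm(\rho)=
\begin{cases}
\displaystyle\int_{\rho_\pm}^{\rho}\frac{c(r)}r\,dr, & \rho\le\rho_\pm,\\[2ex]
\sqrt{\big(p(\rho)-p(\rho_\pm)\big)\big(\tau_\pm-1/\rho\big)}, & \rho\ge\rho_\pm .
\end{cases}
$$

These functions are continuous and strictly increasing, and they tend to $\infty$ as $\rho\to\infty$. The next lemma is textbook material.

**Lemma 1.** *Let $\rho_*>0$ and $u_*=u_++f_+(\rho_*)$. There is a piecewise $C^1$ admissible solution of the isentropic system, depending only on $\xi$, that equals $(\rho_+,(\alpha_+,u_+))$ for large $\xi$ and equals $(\rho_*,(\alpha_+,u_*))$ for $\xi<\mu$, where $\mu>u_*$. Its density lies between $\rho_*$ and $\rho_+$.*

*Proof.* If $\rho_*>\rho_+$, use a shock with $j=-\sqrt{-[p]/[\tau]}<0$. The equalities in (6) hold by the definition of $f_+$. Since $[\tau]>0$, (7) gives $jH<0$. The speed is $\mu=u_*-j\tau_*>u_*$.

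If $\rho_*\le\rho_+$, use a rarefaction. For $\rho\in[\rho_*,\rho_+]$, place the state with $\alpha=\alpha_+$ and $u=u_++f_+(\rho)$ on the ray $\xi=u+c(\rho)$. This is possible because $d\xi/d\rho=(2p'+\rho p'')/(2\rho c)>0$. The self-similar equations

$$
(u-\xi)\,d\rho+\rho\,du=0,\qquad \rho(u-\xi)\,du+c^2\,d\rho=0
$$

hold since $u-\xi=-c$ and $du=c\,d\rho/\rho$. Energy is conserved, as for every $C^1$ solution. Here $\mu=u_*+c(\rho_*)>u_*$. ∎

## 3. From relaxed solutions to exact solutions

The following lemma is proved in Section 5.

**Lemma 2.** *Let $\Omega\subset\mathbb R\times\mathbb R^2$ be open, $V\in\mathbb R^2$ and $k_1>0$. There is a bounded vector field $w$, vanishing outside $\Omega$, with $\frac12|w|^2=k_1$ a.e. in $\Omega$, such that*

$$
\operatorname{div}w=0,\qquad \partial_tw+(V\cdot\nabla)w+\operatorname{div}S=0\qquad\text{in }\mathcal D'(\mathbb R^3), \tag{8}
$$

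*where $S=w\otimes w-\frac12|w|^2I$.*

Adding this field to a constant state produces exactly the extra pressure and energy in (5).

**Lemma 3.** *Suppose a bounded relaxed solution $(\rho,v,k)$ equals a constant $(\rho_1,V,k_1)$, with $k_1>0$, on an open set $\Omega\subset\{t>0\}$, and has $k=0$ elsewhere. With $w$ from Lemma 2, the pair $(\rho,v+w)$ is an admissible weak solution with the same initial data.*

*Proof.* Subtract the densities and fluxes in (1) of the relaxed solution from the isentropic densities and fluxes of $(\rho,v+w)$. Outside $\Omega$ the differences vanish. In $\Omega$ we have $w\otimes w=S+k_1I$. With the constant $E_1=\rho_1(\varepsilon(\rho_1)+k_1+\frac12|V|^2)$, the differences are therefore as follows.

| Quantity | Difference of densities | Difference of fluxes |
|---|---|---|
| mass | $0$ | $\rho_1w$ |
| momentum | $\rho_1w$ | $\rho_1(w\otimes V+S)+\rho_1V\otimes w$ |
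| energy | $\rho_1V\cdot w$ | $\rho_1\big((V\cdot w)V+SV\big)+\big(E_1+p(\rho_1)\big)w$ |

These formulas also hold outside $\Omega$, where $w$ and $S$ vanish.

Each row has zero space-time divergence on $\mathbb R^3$. Indeed, the last flux term in each row is divergence free because $\operatorname{div}w=0$. The other terms give $\rho_1$ times the second equation of (8) in the momentum row, and its scalar product with $\rho_1V$ in the energy row.

The differences vanish for $t\le0$, so they also contribute nothing against test functions that are nonzero at $t=0$. Thus $(\rho,v+w)$ inherits the weak form of (1), including the initial terms. ∎

## 4. Proof of the theorem

The reflection $(x_2,u)\mapsto(-x_2,-u)$ preserves the system and condition (4). We may therefore assume $\rho_-\le\rho_+$.

Then (4) reads $(f_-+f_+)(\rho_-)<u_--u_+$. Equivalently, there is $\rho_M>\rho_-$ with

$$
f_-(\rho_M)+f_+(\rho_M)=u_--u_+ .
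$$

This is the equation for the middle density of the standard solution, and $\rho_M>\rho_-$ says that its left wave is a shock. The right wave is a shock only if $\rho_M>\rho_+\ge\rho_-$. So (4) holds exactly when there is at least one shock.

**The construction.** Take a parameter $\rho_*\ge\rho_M$ close to $\rho_M$, and put $u_*=u_++f_+(\rho_*)$. Define $\rho_1$ and $k_1$ by

$$
\boxed{\ \frac1{\rho_1}=\frac1{\rho_-}-\frac{(u_--u_*)^2}{p(\rho_*)-p(\rho_-)},\qquad k_1=\frac{p(\rho_*)-p(\rho_1)}{\rho_1}.\ } \tag{9}
$$

At $\rho_*=\rho_M$ we have $u_--u_*=f_-(\rho_M)>0$, so $\rho_1=\rho_M$ and $k_1=0$. As $\rho_*$ increases slightly, the positive number $u_--u_*$ decreases and the positive number $p(\rho_*)-p(\rho_-)$ increases. So $\rho_1$ decreases strictly and continuously. Hence, for $\rho_*>\rho_M$ close to $\rho_M$,

$$
\rho_-<\rho_1<\rho_M<\rho_*,\qquad k_1>0 .
$$

Put

$$
j=\frac{p(\rho_*)-p(\rho_-)}{u_--u_*}>0,\qquad \sigma=u_*-\frac{j}{\rho_1}<u_* ,
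$$

and define

$$
(\rho,v,k)=
\begin{cases}
\big(\rho_-,(\alpha_-,u_-),0\big), & \xi<\sigma,\\
\big(\rho_1,(\alpha_-,u_*),k_1\big), & \sigma<\xi<u_*,\\
\text{the solution of Lemma 1, with } k=0, & \xi>u_* .
\end{cases}
$$

By the second formula in (9), the pressure in the middle wedge is $P=p(\rho_*)$. To see that this is a relaxed solution, we check the two sides of the wedge.

**The interface $\xi=u_*$.** Since $\mu>u_*$ in Lemma 1, the state immediately to the right is $(\rho_*,(\alpha_+,u_*),0)$. Both sides have $u=u_*$ and $P=p(\rho_*)$. This interface is a contact.

**The interface $\xi=\sigma$.** Here $[\alpha]=0$, and $[P]=-j[u]$ by the definition of $j$. The first formula in (9) says that $[\tau]=-[u]^2/[P]=[u]/j$. So the equalities in (6) hold.

The quantity $H$ depends continuously on $\rho_*$. At $\rho_*=\rho_M$ both sides have $k=0$, and $[\tau]=1/\rho_M-1/\rho_-<0$, so $H<0$ by (7). Therefore $jH<0$ for all $\rho_*$ close to $\rho_M$, and (6) holds.

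**Conclusion.** We have a relaxed solution for every $\rho_*$ in some interval $(\rho_M,\rho_M+\eta)$. Lemma 3, applied to $\Omega=\{t>0,\ \sigma t<x_2<u_*t\}$, turns it into an admissible weak solution with the same density. That density is at least $\rho_-$.

As $\xi$ increases, the first value of the density other than $\rho_-$ is $\rho_1$, which is strictly monotone in $\rho_*$. So these solutions are pairwise distinct. ∎

*Remark.* In the solutions of [CDK, CK1, MK], $|v|$ is constant in the wedge. The resulting energy conditions depend on the frame, and [MK] distinguishes two cases according to the value of $u_-$. Here $|v-V|$ is constant instead, where $V$ is the mean velocity of the wedge. The same pressure $P$ then appears in the momentum flux and the energy flux, so the ordinary shock and contact relations apply.

## 5. Proof of Lemma 2

**Reductions.** It suffices to treat $V=0$ and $k_1=\frac12$. For the general case, put $a=\sqrt{2k_1}$ and take $a\,w(at,x-tV)$, where $w$ is the field for the image of $\Omega$ under $(t,x)\mapsto(at,x-tV)$.

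It also suffices to treat the cube $Q=(0,1)^3$. Indeed, up to a null set, any open set is a countable disjoint union of open dyadic cubes. The linear system

$$
\operatorname{div}w=0,\qquad \partial_tw+\operatorname{div}S=0 \tag{10}
$$

is invariant under translations and dilations of $(t,x)$. So we may put a copy of $(w,S)$ in each cube and sum, using dominated convergence.

Let $Z$ be the four-dimensional Euclidean space of pairs $(w,S)$, where $w\in\mathbb R^2$ and $S$ is a symmetric traceless $2\times2$ matrix. Put

$$
\Gamma=\big\{(a,\ a\otimes a-\tfrac12I): a\in\mathbb R^2,\ |a|=1\big\},\qquad C=\operatorname{conv}\Gamma,\qquad d(z)=\operatorname{dist}(z,\Gamma).
$$

We need a solution of (10) on $\mathbb R^3$ that vanishes outside $Q$ and lies in $\Gamma$ a.e. in $Q$.

The compact convex set $C$ has $0$ in its interior. Otherwise some nonzero linear functional would be nonnegative on $\Gamma$. But with $a=(\cos\theta,\sin\theta)$, such a functional is a nontrivial combination of $\cos\theta,\sin\theta,\cos2\theta,\sin2\theta$. It has mean zero and hence changes sign.

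Call $y\in Z$ a *chord vector* if it is a real multiple of a difference of two points of $\Gamma$.

**Step 1: segments.** *For each $z\in C$ there is a chord vector $y$ with $z\pm2y\in C$ and $|y|\ge d(z)/8$.*

By Carathéodory's theorem, $z$ is a convex combination $\sum_{i=0}^4\lambda_ig_i$ of points $g_i\in\Gamma$. Let $\lambda_0$ be the largest weight, and let $2y$ be the longest of the four terms in

$$
z-g_0=\sum_{i=1}^4\lambda_i(g_i-g_0).
$$

Then $|2y|\ge d(z)/4$. Since $\lambda_i\le\lambda_0$, both points $z\pm2y$ are convex combinations of $g_0,\dots,g_4$.

**Step 2: waves.** *Let $y$ be a chord vector and $\chi\in C_c^\infty(\mathbb R^3)$. There is a nonzero linear function $\ell(t,x)$ such that (10) has smooth solutions, supported in $\operatorname{supp}\chi$, of the form*

$$
\chi\sin(N\ell)\,y+O(1/N),\qquad\text{uniformly as }N\to\infty .
$$

For a smooth scalar function $\phi$, let $b=\nabla^\perp\phi=(-\partial_2\phi,\partial_1\phi)$ and

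$$
L\phi=\big(\Delta b,\ -\partial_t(\nabla b+\nabla b^{T})\big).
$$

Since $\operatorname{div}b=0$, the field $L\phi$ takes values in $Z$ and solves (10).

Any two unit vectors can be written as $sn\pm rn^\perp$ with $|n|=1$. The corresponding points of $\Gamma$ differ by $2r\,y_0$, where

$$
y_0=\big(n^\perp,\ s(n\otimes n^\perp+n^\perp\otimes n)\big).
$$

By linearity we may assume $y=y_0$. For $\ell=n\cdot x-st$, differentiation gives $L(F(\ell))=F'''(\ell)\,y_0$ for every smooth $F$. As $L$ is homogeneous of order three, $L\big(N^{-3}\chi\cos(N\ell)\big)$ has the required form.

**Step 3: perturbation.** Let $X$ be the set of solutions $z\in C_c^\infty(Q;Z)$ of (10) with values in the interior of $C$. Then $0\in X$, and $X$ is bounded in $L^2(Q)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(Q)$.

*For each $z\in X$ there is a sequence $\tilde z_N\rightharpoonup0$ in $L^2(Q)$ such that, for large $N$,*

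$$
z+\tilde z_N\in X,\qquad \|d(z)\|\le32\,\|\tilde z_N\| .
$$

The range of $z$ is compact, so its $4\delta$-neighbourhood lies in $C$ for some $\delta>0$. Divide $Q$ into congruent open cubes $Q_i$, and let $q_i$ be the value of $z$ at the centre of $Q_i$. Take the cubes so small that

$$
|z-q_i|<\delta\ \text{ on }Q_i,\qquad \sum_i|Q_i|\,d(q_i)^2\ge\tfrac12\|d(z)\|^2 .
$$

Choose $y_i$ for $q_i$ by Step 1. Choose $\chi_i\in C_c^\infty(Q_i;[0,1])$ with $\int\chi_i^2\ge\frac12|Q_i|$. Summing the waves of Step 2 gives a solution of (10), compactly supported in $Q$, of the form

$$
\tilde z_N=\sum_i\chi_i\sin(N\ell_i)\,y_i+O(1/N).
$$

For large $N$, every value of $z+\tilde z_N$ on $\overline{Q_i}$ has the form $q_i+\beta y_i+\zeta$ with $|\beta|\le1$ and $|\zeta|<2\delta$. This is the midpoint of $q_i+2\beta y_i\in C$ and $q_i+2\zeta\in\operatorname{int}C$, so it lies in $\operatorname{int}C$. Thus $z+\tilde z_N\in X$.

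By the Riemann–Lebesgue lemma, $\tilde z_N\rightharpoonup0$ and

$$
\lim_{N\to\infty}\|\tilde z_N\|^2=\frac12\sum_i|y_i|^2\int\chi_i^2\ \ge\ \frac1{512}\|d(z)\|^2 .
$$

Since $32^2>512$, the claim follows.

**Step 4: iteration.** Start from $z_0=0$. By Step 3 we can successively choose $z_{m+1}=z_m+h_m\in X$ with

$$
\|d(z_m)\|\le32\|h_m\|,\qquad \sum_{i<m}|(h_i,h_m)|\le2^{-m}.
$$

Expanding the square gives, for $l<m$,

$$
\Big|\,\|z_m-z_l\|^2-\sum_{i=l}^{m-1}\|h_i\|^2\Big|\le2^{1-l}. \tag{11}
$$

Since $X$ is bounded, (11) with $l=0$ shows that $\sum_i\|h_i\|^2<\infty$. Then (11) shows that $(z_m)$ is Cauchy in $L^2(Q)$. Moreover, $\|d(z_m)\|\le32\|h_m\|\to0$.

As $d$ is Lipschitz, the limit $z=(w,S)$ lies in $\Gamma$ a.e. in $Q$. Extended by zero, the $z_m$ solve (10) on $\mathbb R^3$ and converge in $L^2(\mathbb R^3)$. So $z$, extended by zero, also solves (10) on $\mathbb R^3$. This proves Lemma 2 and completes the proof of the theorem. ∎
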